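\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}[1]{\mathbb #1}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Equilibration and Aging of the Northeast Model in its Frozen Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the northeast model, a site of $\zz{Z}^{2}$ may replace its spin by the
toss of a $p$-coin only while its southern and western neighbors both have
spin $1$. Below a critical value $p_{c}$ the reversible product measure
$\nu_{p}$ is not ergodic, and a positive fraction of its sites can never
flip. It is proved that the system nevertheless relaxes to this measure. For
every $p<p_{c}$, the process started from $\nu_{p_{c}}$ converges to
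$\nu_{p}$, with an error that lies between two negative powers of $\log t$.
No site ever freezes, and the system ages. Started from $\nu_{p_{0}}$ with
$p_{0}>p_{c}$, the process comes within a power of $p_{0}-p_{c}$ of $\nu_{p}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{northeast model} \cite{RMJ} is one of the facilitated spin systems
that have served as models of the glass transition since \cite{FA}. Each site
of $\zz{Z}^{2}$ carries a spin in $\{0,1\}$ and a rate-one Poisson clock. Call
the southern and western neighbors of a site its \emph{parents}. If the clock
rings while both parents have spin $1$, the site is \emph{reset}: its spin
becomes $1$ with probability $p$ and $0$ with probability $q=1-p$. Other rings
have no effect. The product Bernoulli-$p$ measure $\nu_{p}$ is reversible.

Kordzakhia and Lalley \cite{KL} proved that the model has a phase transition
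at $p_{c}=1-\beta_{c}$, where $\beta_{c}$ is the threshold of oriented site
percolation. The ergodic phase $p>p_{c}$ is by now well understood. The
spectral gap is positive \cite{CMRT}, the mixing time of a square is linear in
its side \cite{Ch}, and Lin and Smith \cite{LS} have recently proved cutoff
and the shape theorem conjectured in \cite{KL}. For $p$ near $1$, convergence
from product measures of density above $p_{c}$ is exponentially fast
\cite{HT}.

Much less is known in the \emph{frozen phase} $p<p_{c}$, which is the phase
meant to describe the glass. There $\nu_{p}$ has infinite southwest paths of
$0$s, which can never flip, and the relaxation time of a square is exponential
in its side \cite{CMRT}. A glass, however, is made by a \emph{quench}: the
system is prepared in equilibrium at some $p_{0}\geq p_{c}$ and then run at
$p<p_{c}$. It contains no infinite path of $0$s at any finite time. Does it
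approach $\nu_{p}$, or does it stall away from equilibrium? For the analogous
model on the binary tree, Cancrini, Martinelli, Schonmann and Toninelli
\cite{CMST} conjectured that convergence fails after a deep quench, and they
proved this for a nonoriented variant. We show that in the plane a quench from
the critical point does lead to equilibrium, however small $p$ is, and that the
approach is logarithmic.

Write $\xi_{t}$ for the configuration at time $t$. For a finite nonempty set
$\Lambda$ of sites, let $d_{\Lambda}(t)$ be the total variation distance
between the restrictions to $\Lambda$ of $\nu_{p}$ and of the law of $\xi_{t}$.

\begin{theorem}\label{theorem:1}
There are absolute constants $0<\gamma\leq\gamma'<\infty$ with the following
property. Let $0<p<p_{c}$ and let $\xi_{0}$ have law $\nu_{p_{c}}$. Then there
is $C=C(p)$ such that for all $\Lambda$ and all $t\geq 2$,
\begin{equation}\label{eq:main}
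 C^{-1}(\log t)^{-\gamma'}\leq d_{\Lambda}(t)\leq C|\Lambda|(\log t)^{-\gamma}.
\end{equation}
In particular, $\xi_{t}$ converges in law to the nonergodic measure $\nu_{p}$.
\end{theorem}

To our knowledge this is the first proof that a facilitated model converges to
equilibrium after a quench into its nonergodic phase. The upper bound is
stable when the initial density is raised.

\begin{theorem}\label{theorem:2}
Let $0<p<p_{c}\leq p_{0}\leq 1$ and let $\xi_{0}$ have law $\nu_{p_{0}}$. There
are an absolute constant $\gamma>0$ and $C=C(p)$ such that for all $\Lambda$
and all $t\geq 2$,
\[
 d_{\Lambda}(t)\leq C|\Lambda|\bigl((\log t)^{-\gamma}+(p_{0}-p_{c})^{\gamma}\bigr).
\]
\end{theorem}

Thus states arbitrarily close to $\nu_{p}$ can be reached from the ergodic
phase. We have not been able to decide whether the term
$(p_{0}-p_{c})^{\gamma}$ can be removed.

The limit in Theorem \ref{theorem:1} has a positive density of frozen sites.
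The process itself has none, but its memory grows longer with its age. This is
what Bouchaud \cite{Bo} calls weak ergodicity breaking. Let $o$ denote the
origin.

\begin{theorem}\label{theorem:3}
In the setting of Theorem \ref{theorem:1}, almost surely every site is reset
infinitely often, and
\[
 \lim_{t\to\infty}\Cov(\xi_{s}(o),\xi_{t}(o))=0\qquad\text{for every } s\geq 0.
\]
On the other hand, for some $\kappa>0$,
\[
 \liminf_{s\to\infty}\ \inf_{0\leq u\leq\exp\{(\log s)^{\kappa}\}}
 \Cov(\xi_{s}(o),\xi_{s+u}(o))>0 .
\]
\end{theorem}

Aging was proved for the one-dimensional east model in \cite{FMRT}, in the
limit $p\to 0$. At fixed $p$ that model has a positive spectral gap \cite{AD},
so its aging comes to an end. Here it continues forever at fixed $p$.

The reason for convergence is planar. A site that is never reset, and has spin
$0$, freezes all the initial paths of $0$s issuing from it. At criticality
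these paths form enclosures of every size, and almost everything inside a
frozen enclosure is eventually reset. Sites that are never reset therefore
exclude one another. This obstruction resembles the one found by Benjamini and
Schramm for planar frozen percolation (see \cite{BT}). The difficulty is that
we know nothing about how these sites are correlated. Proposition
\ref{proposition:edge} avoids the issue by testing them only at places selected
independently of them, along the edge of a percolation cluster.

Section \ref{sec:bg} constructs the process, and sec.~\ref{sec:perc} proves
the percolation estimates we need. Theorem \ref{theorem:2}, which contains the
upper bound in (\ref{eq:main}), is proved in sec.~\ref{sec:convergence}. The
lower bound and Theorem \ref{theorem:3} are proved in sec.~\ref{sec:slow}.
Section \ref{sec:open} states a conjecture for $p_{0}>p_{c}$.

\section{Construction}\label{sec:bg}

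Throughout, $0<p<p_{c}\leq p_{0}$ and $\beta=1-p_{0}$, so that
$\beta\leq\beta_{c}<q$. The letters $c,C$ denote positive constants that may
change from line to line.

\subsection{Levels and Paths}\label{ssec:levels}
Relabel the site $(a,b)$ as $(x,n)=(a-b,-a-b)$, and call $x$ its
\emph{position} and $n$ its \emph{level}. Sites are now the pairs with $x+n$
even. The parents of $(x,n)$ are $(x\pm1,n+1)$, and its \emph{children} are
$(x\pm1,n-1)$. A \emph{path} either goes upward, from each site to a parent, or
downward, from each site to a child. We use planarity in the following form:
if one path is to the left of another at some level and to the right of it at
another level, then the two share a site in between.

Give each site an initial spin, a clock, a $p$-coin for each ring, and one
auxiliary uniform variable, all independent. As in \cite{KL}, these data
determine the process, and the trajectory of a site depends only on its own
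data and on those of higher levels. Let $\mathcal{G}_{n}$ be the
$\sigma$-algebra generated by all data at levels $>n$ and by the clocks at
level $n$. It determines the reset times at level $n$. Note that
$\mathcal{G}_{n}\subset\mathcal{G}_{n-1}$.

\subsection{Regeneration}\label{ssec:regeneration}
The next lemma elaborates on Proposition 1 of \cite{KL}.

\begin{lemma}\label{lemma:fresh}
Let $s\geq0$ be a $\mathcal{G}_{n}$-measurable time. On the sites at levels
$\leq n$ one can define
\begin{enumerate}
\item[(a)] spins $\zeta(y)$, with law $\nu_{p}$ and independent of
$\mathcal{G}_{n}$, such that $\zeta(y)=\xi_{s}(y)$ whenever $y$ has been reset
by time $s$;
\item[(b)] a site percolation of density $\beta$, independent of
$\mathcal{G}_{n}$, such that $\xi_{s}(y)=0$ at every open site $y$.
\end{enumerate}
If $s$ is deterministic, the same definitions serve for all $n$.
\end{lemma}

\begin{proof}
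Given $\mathcal{G}_{n}$, the spins $\xi_{s}(y)$ at level $n$ are independent.
Each is the coin of the last reset if there has been one, and the initial spin
otherwise. In the first case set $\zeta(y)=\xi_{s}(y)$, and call $y$ open if
$\xi_{s}(y)=0$ and its auxiliary variable is at most $\beta/q$. In the second
case use the auxiliary variable to draw $\zeta(y)$, and call $y$ open if
$\xi_{s}(y)=0$. At level $n$, each of the two fields has the required law given
$\mathcal{G}_{n}$, and is $\mathcal{G}_{n-1}$-measurable. Now repeat at levels
$n-1,n-2,\dotsc$.
\end{proof}

Define
\[
 \psi(s,t)=P\{o\text{ is not reset in }(s,t]\},\qquad N(t)=\psi(0,t).
\]

\begin{corollary}\label{corollary:N}
For all $\Lambda$ and $0\leq s\leq t$,
\begin{gather}
 (p_{0}-p)N(t)\leq d_{\Lambda}(t)\leq|\Lambda|N(t),\label{eq:dN}\\
 |\Cov(\xi_{s}(o),\xi_{t}(o))-pq\,\psi(s,t)|\leq N(t).\label{eq:cov}
\end{gather}
\end{corollary}

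\begin{proof}
The upper bound in (\ref{eq:dN}) follows from Lemma \ref{lemma:fresh}(a). The
rest follows from the identities
\[
 E\xi_{t}(o)-p=(p_{0}-p)N(t),\qquad
 E\,\xi_{s}(o)(\xi_{t}(o)-p)=pq\,\psi(s,t)+q(p_{0}-p)N(t),
\]
both obtained by conditioning on $\mathcal{G}_{0}$.
\end{proof}

Say that a site \emph{holds} $[s,t]$ if it has spin $0$ at time $s$ and is not
reset in $(s,t]$. Its children then cannot be reset in $(s,t]$. Hence:
\begin{equation}\label{eq:inherit}
 \text{if $y$ holds $[s,t]$, so does each child of $y$ with spin $0$ at time $s$.}
\end{equation}

\begin{lemma}\label{lemma:finite}
If $\xi_{0}$ has no infinite upward path of $0$s, then almost surely $\xi_{s}$
has none.
\end{lemma}

\begin{proof}
On such a path some site must have been reset. At its last reset before $s$,
the next site of the path had spin $1$, and so that site was reset later.
Continuing upward gives an infinite path whose clocks ring in order during
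$[0,s]$. The probability that a given site starts such a path with $n$ sites
is at most $(2s)^{n}/n!$.
\end{proof}

\section{Critical Oriented Percolation}\label{sec:perc}

In this section sites are open independently, with probability $\beta_{c}$
unless another density is specified, and all constants are absolute. A path is
\emph{open} if all its sites except perhaps the first are open. Write $y\to z$
if there is an open path from $y$ to $z$. Upward and downward paths obey the
same estimates, by symmetry.

\subsection{Clusters and Hulls}\label{ssec:hulls}
Let $\mathcal{C}_{n}$ be the set of sites $z$ at level $n\geq0$ with $o\to z$.
Its \emph{hull} $\mathcal{H}_{n}$ consists of all sites at level $n$ lying
weakly between two sites of $\mathcal{C}_{n}$. Set
\[
 \theta_{n}=P\{\mathcal{C}_{n}\neq\emptyset\},\qquad
 \chi_{n}=E|\mathcal{C}_{n}|,\qquad h_{n}=E|\mathcal{H}_{n}|.
\]
The sequence $\chi_{n}$ is submultiplicative. If $\chi_{n}<1$ for some $n$, the
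same would hold at a slightly larger density, and there would be no percolation
at that density. Therefore
\begin{equation}\label{eq:critical}
 h_{n}\geq\chi_{n}\geq1\qquad\text{and}\qquad\theta_{n}\geq1/(n+1).
\end{equation}
At every density we have
\begin{equation}\label{eq:hull}
 \chi_{a+b+1}\leq\theta_{a}h_{b}+\theta_{b}h_{a}.
\end{equation}
Indeed, if $o\to z$ with $z$ at level $a+b+1$, then $\mathcal{H}_{a}$ is
adjacent to the hull at level $a+1$ of the downward cluster of $z$. These two
hulls are independent. If they have $k\geq1$ and $k'\geq 1$ sites, exactly
$k+k'$ horizontal translates of the second are adjacent to the first. Summing
over $z$ gives (\ref{eq:hull}).

\subsection{Lateral Spread}\label{ssec:spread}
Let $r_{n}$ be the rightmost position at level $n$ reached by an open path from
the half-line $\{x\leq0\}$ at level $0$.

\begin{lemma}\label{lemma:spread}
For each integer $d\geq1$ there is $i\leq Cd^{3}$ such that
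$P\{o\to(d,i)\}\geq cd^{-C}$.
\end{lemma}

\begin{proof}
We recall two arguments from \cite{Du}. First, $Er_{n}\geq0$. Otherwise the
mean would be negative at a slightly larger density. Since $r_{kn}$ is
dominated by a sum of $k$ independent copies of $r_{n}$, it would tend to
$-\infty$ at that density, and by symmetry the cluster of $o$ would be finite.

Second, at density $\beta_{c}+\varepsilon$ the mean of $r_{n}$ is at least
$2\varepsilon n$. To see this, raise the density one level at a time. When
level $i$ is raised, the site $(r_{i-1}+1,i)$ changes from closed to open with
probability $\varepsilon$. It then lies to the right of all sites previously
reached at level $i$. Adding a position $x$ to a subset of $(-\infty,x-2]$
advances the rightmost descendant at level $n$ at least as much as adding it to
all of $(-\infty,x-2]$. By translation invariance the latter advance has mean
$2$.

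Take $\varepsilon=(1-\beta_{c})/(2d^{2})$ and $n=\lceil d/\varepsilon\rceil$,
and write $P'$ for density $\beta_{c}+\varepsilon$. As $r_{n}\leq n$, we get
$P'\{r_{n}\geq d\}\geq d/n$. Let $F$ be the event that an open path from $o$
reaches position $\pm d$ within $n$ steps. A union bound over starting points
gives $P'(F)\geq n^{-2}$. The event $F$ depends on at most $(2d+1)n$ sites, so
the Cauchy--Schwarz inequality, applied to the likelihood ratio, gives
\[
 P'(F)^{2}\leq P(F)\Bigl(1+\frac{\varepsilon^{2}}{\beta_{c}(1-\beta_{c})}\Bigr)^{(2d+1)n}
 \leq CP(F).
\]
Now use symmetry and a union bound over the final level.
\end{proof}

\subsection{Decay of the Survival Probability}\label{ssec:decay}

\begin{proposition}\label{proposition:decay}
$\theta_{n}\leq Cn^{-c}$ for all $n\geq1$.
\end{proposition}

For bond percolation this is a theorem of Duminil-Copin, Tassion and Teixeira
\cite{DTT}. We need it for sites, and so we give a proof, which like theirs
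rests on a finite-size criterion. We use Harris's inequality and its usual
consequence, the \emph{square-root trick}: if a union of $k$ increasing events
has probability at least $1-v$, then one of them has probability at least
$1-v^{1/k}$.

Let $S(a,n)$ be the event that the strip $|x|\leq60a$ contains an open path
from level $0$ to level $n$ that ends at least $a$ to the right of its start.

\begin{lemma}\label{lemma:slant}
There is $\eta>0$ such that $P(S(a,n))\leq1-\eta$ for all $a\geq1000$ and all
$n$.
\end{lemma}

\begin{proof}
Suppose that $P(S(a,n))>1-\eta$, and put $k=\lfloor n/2\rfloor$. Divide the
strip into a bounded number of strips of width $a/100$. By the square-root
trick there are $b,d_{1},d_{2}$, with $d_{1}+d_{2}\geq0.9a$, for which the
following event $F$ has probability at least $1-\eta^{c}$: the strip contains
an open path whose positions at levels $0,k,2k$ are within $a/100$ of $b$,
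$b+d_{1}$, $b+d_{1}+d_{2}$.

Translate the mirror image of $F$ so that its path starts at level $k$ near
$b+d_{1}+u$, where $0.1a\leq u\leq0.8a$. This path is to the right of the path
of $F$ at level $k$, and to the left of it at level $2k$. So the two paths meet.

For each $j\geq0$, place a row of translates of $F$, mirrored when $j$ is odd,
starting at level $jk$ and spaced $2\lfloor a/6\rfloor$ apart. The rows can be
aligned so that each path meets the paths of two consecutive members of the
next row, if those events occur. The events thus form an oriented percolation,
in which an infinite path yields an infinite open path of the original lattice.
Each event depends on a finite region that meets a bounded number of the other
regions. If $\eta$ is small, this process percolates by \cite{LSS}. It still
does at a density slightly below $\beta_{c}$, which is a contradiction.
\end{proof}

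Let $M_{n}=\max_{0\leq i\leq n}r_{i}$, and let $w_{n}$ be the largest integer
$w$ with $P\{M_{n}\geq w\}\geq1-\eta/2$. Restarting from a full half-line each
time that $r$ has advanced by $w_{n}+1$ shows that
\begin{equation}\label{eq:tail}
 P\{M_{n}\geq k(w_{n}+1)\}\leq(1-\eta/2)^{k}.
\end{equation}
Thus $EM_{n}\leq C(w_{n}+1)$. Comparing (\ref{eq:tail}) with Lemma
\ref{lemma:spread} gives $w_{n}\geq n^{1/4}$ for large $n$. Also
$w_{n}\leq w_{n+1}\leq w_{n}+1$.

\begin{lemma}\label{lemma:kill}
There is $c_{0}\in(0,1/4]$ such that if $w=w_{n}\geq10^{4}$, then with
probability at least $c_{0}$ no open path from $[-w,w]\times\{0\}$ reaches
level $n$.
\end{lemma}

\begin{proof}
Let $V$ be the event that there is such a path within $|x|\leq2w$, and let
$v=1-P(V)$. By Harris's inequality the probability in question is at least
$vP\{M_{n}\leq w\}^{2}\geq v\eta^{2}/4$. It remains to bound $v$ from below.

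Put $a=w/10$ and fix $1\leq i\leq n$. Call a path realizing $V$
\emph{straight} if its positions at levels $i$ and $n$ are within $a$ of its
start. The event $V$ fails if there is no straight path and none of $S(a,i)$,
$S(a,n)$ and their mirror images occurs. By Harris's inequality and Lemma
\ref{lemma:slant}, there is a straight path with probability at least
$1-v\eta^{-4}$. Split $[-w,w]$ into $20$ intervals, apply the square-root
trick, and translate. With $v'=(v\eta^{-4})^{1/20}$, the following event
$V_{i}$ has probability at least $1-v'$: there is an open path from level $0$
to level $n$, within $|x|\leq4w$, whose positions at levels $0,i,n$ lie in
$[w/4,3w/4]$.

On $\{M_{n}\geq w\}$, let $i$ be the first level with $r_{i}=w$, and let
$\lambda$ be the rightmost open path from the half-line to $(w,i)$. The event
that $(i,\lambda)$ takes a given value depends only on the sites at levels
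$\leq i$ lying on or to the right of $\lambda$. Resample these sites. The new
configuration is independent of $(i,\lambda)$, and so it contains a path as in
$V_{i}$ with probability at least $1-v'$. That path is to the right of
$\lambda$ at level $0$ and to the left of it at level $i$. After its last
meeting with $\lambda$ it uses no resampled site. Joining the two, we obtain an
open path in the original configuration that starts on the half-line, stays in
$x\leq4w$, and ends at level $n$ in a position $\geq w/4$.

With probability at least $1-v$ there is also an open path from level $0$ to
level $n$ within $[-6w,0]$. If the previous path meets it, use it in place of
the part before their last meeting. In either case the resulting path stays in
$|x|\leq6w$. Hence $P(S(a,n))\geq1-\eta/2-v'-v$. Lemma \ref{lemma:slant} now
gives $v+v'\geq\eta/2$, so $v\geq c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:decay}]
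Fix a large integer $D$, and choose $n_{j}\leq D^{4j}$ with $w_{n_{j}}=D^{j}$.
Grow the cluster of $o$ in stages of $n_{1},n_{2},\dotsc$ levels. Let $I_{j}$
indicate that it survives stage $j$. Let $X_{j}$ be its largest absolute
position at the end of that stage, or $0$ if it has died, and put
$Z_{j}=X_{j}/D^{j+1}$. Given the earlier stages, on $\{I_{j-1}=1\}$, Lemma
\ref{lemma:kill} and the bound on $EM_{n}$ show that
\[
 EI_{j}\leq1-c_{0}+c_{0}Z_{j-1},\qquad EZ_{j}\leq(Z_{j-1}+C)/D .
\]
For large $D$ it follows that $E(I_{j}+Z_{j})\leq(1-c_{0}/2)^{j}$. Since
$n_{1}+\dots+n_{j}\leq2D^{4j}$, the proposition follows.
\end{proof}

\section{Convergence to Equilibrium}\label{sec:convergence}

Fix times $0\leq s<t$ and an integer $L\geq1$. Let $A$ be the set of sites that
hold $[s,t]$. Call $y$ a \emph{source} if it is not reset in $(s,t]$ although
neither of its parents is in $A$. Call a source $y$ \emph{exposed} if there is
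an upward path of $L$ steps from $y$ whose sites, apart from $y$, avoid $A$.
We show that sources are rare, whether exposed or not.

\subsection{Enclosed Sources}\label{ssec:enclosed}
The first estimate uses a variant of the ordered resets of \cite{KL}.

\begin{lemma}\label{lemma:sweep}
The probability that $y$ is a source but is not exposed is at most
$(1-\rho_{L})^{\lfloor t-s\rfloor}$, where $\rho_{L}=(p/eL)^{L^{2}}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the triangle of sites reachable from $y$ in fewer than $L$
upward steps. Say that a unit time interval contains a \emph{sweep} if each
clock in $\Delta$ rings exactly once in it, higher levels first, and all the
coins show $1$. Sweeps occur independently in disjoint intervals, each with
probability at least $\rho_{L}$.

Suppose that $y$ is a source and is not exposed. Let $U$ consist of $y$ and all
sites reachable from it by upward steps that avoid $A$. Then $U\subset\Delta$.
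A site of $U$ with a parent in $A$ differs from $y$, is not in $A$, and is not
reset in $(s,t]$. So it has spin $1$ throughout $[s,t]$. Every other site of
$U$ has both parents in $U$. By induction from the top level, a sweep in
$(s,t]$ would reset all these other sites to $1$. As $y$ is among them, there
is no sweep.
\end{proof}

\subsection{Exposed Sources}\label{ssec:exposed}
Let $\delta$ be the probability that a given site is an exposed source. The
next inequality is the main step. Its right side involves only static
percolation, and does not depend on $p$, $s$ or $t$.

\begin{proposition}\label{proposition:edge}
If $\beta>0$, then with $\chi_{n}$ and $h_{n}$ evaluated at density $\beta$,
\begin{equation}\label{eq:edge}
 \delta\leq\frac{\sum_{n=0}^{L-1}\chi_{n}}{\beta\sum_{n=0}^{L-1}h_{n}} .
\end{equation}
\end{proposition}

\begin{proof}
Use the percolation of Lemma \ref{lemma:fresh}(b) at time $s$. Call a path
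\emph{fully open} if all its sites are open. For $n\geq0$ let $\ell_{n}$ be the
leftmost position at level $n$ joined by a fully open path to the half-line
$\{x\geq0\}$ at level $0$. Then $\ell_{n+1}\geq\ell_{n}-1$. Say that the site
$(\ell_{n},n)$ is \emph{marked} if it is the top of a fully open path
$(x_{i},i)_{0\leq i\leq n}$ with $x_{i}\leq\ell_{i}$ for all $i$. Let $K$ be
the number of marked sites at levels $0,\dots,L-1$.

\emph{At most one of these $K$ sites is an exposed source.} Let $y$ and $y'$ be
marked, at levels $i<j<L$, and suppose that $y'$ is a source. It is open and is
not reset in $(s,t]$, so $y'\in A$. Two fully open paths descend from $y'$ to
level $0$. The one that marks $y'$ passes weakly to the left of $y$. The one
leading to $\{x\geq0\}$ passes weakly to the right of $y$, by the definition of
$\ell_{i}$. By (\ref{eq:inherit}), both lie in $A$. If $y$ is on one of them, it
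has a parent in $A$ and is not a source. Otherwise $y$ is strictly between
them. Since they join at $y'$, every upward path from $y$ meets one of them
within $j-i$ steps, and so $y$ is not exposed.

For a fixed site $y$ at level $n$, the event that $y$ is an exposed source
belongs to $\mathcal{G}_{n}$. The event that $y$ is marked depends only on the
percolation at levels $\leq n$. By Lemma \ref{lemma:fresh} these two events are
independent. Summing over $y$, we obtain
\begin{equation}\label{eq:one}
 \delta\,EK\leq1 .
\end{equation}

\emph{There are many marked sites.} Call a site at level $n$ \emph{doubly
connected} if fully open paths join it to both $\{x\leq0\}$ and $\{x\geq0\}$ at
level $0$. This means that it is open and that $o$ lies in the hull of its
downward cluster. By translation invariance, the expected number of such sites
is $\beta h_{n}$.

Let $z$ be one of them, and let $(x_{i},i)$ be its path to $\{x\leq0\}$. Then
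$x_{0}\leq\ell_{0}$ and $x_{n}\geq\ell_{n}$. The differences $x_{i}-\ell_{i}$ are
even and increase by at most $2$ at each step. Hence $x_{i}=\ell_{i}$ at the
first level $i$ with $x_{i}\geq\ell_{i}$. The site $(\ell_{i},i)$ is marked, and
$(\ell_{i},i)\to z$. As marking at level $i$ is independent of the percolation
above that level,
\[
 \beta h_{n}\leq\sum_{i=0}^{n}P\{(\ell_{i},i)\text{ is marked}\}\,\chi_{n-i}.
\]
Summing over $n<L$ gives $\beta\sum_{n<L}h_{n}\leq EK\sum_{n<L}\chi_{n}$.
Together with (\ref{eq:one}), this proves (\ref{eq:edge}).
\end{proof}

Near criticality a cluster fills only a small part of its hull, and so the
ratio in (\ref{eq:edge}) is small. Put $\varepsilon=p_{0}-p_{c}=\beta_{c}-\beta$.
In proving Theorem \ref{theorem:2} we may assume that
$\varepsilon\leq\beta_{c}/2$.

\begin{corollary}\label{corollary:delta}
There are absolute constants $c_{1},C>0$ such that $\delta\leq CL^{-c_{1}}$
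whenever $2\varepsilon L^{3}\leq1$.
\end{corollary}

\begin{proof}
For $n<L$, the variable $|\mathcal{H}_{n}|$ is at most $L$ and depends on at
most $L^{2}$ sites. So (\ref{eq:critical}) gives
$h_{n}\geq1-\varepsilon L^{3}\geq1/2$ at density $\beta$. Let
$k=\lceil L^{1/3}\rceil$. For $n\leq2k$ use $\chi_{n}\leq n+1$. For larger $n$
use (\ref{eq:hull}) with $a=\lfloor(n-1)/2\rfloor$ and $b=\lceil(n-1)/2\rceil$.
This gives
\[
 \sum_{n<L}\chi_{n}\leq(2k+1)^{2}+4\theta_{k}\sum_{n<L}h_{n}.
\]
Since $\theta_{k}$ increases with the density, Propositions
\ref{proposition:decay} and \ref{proposition:edge} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:2}}\label{ssec:upper}
Let $\pi_{m}(s)$ be the probability that at time $s$ there is an upward path of
$m$ steps from $o$ whose sites, apart from $o$, have spin $0$. If $o$ is not
reset in $(s,t]$, move from $o$ to a parent in $A$, and continue in this way for
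as long as possible. Either we make $m$ steps, or we stop at a source, which is
one of at most $m^{2}$ sites. Hence, if $2\varepsilon L^{3}\leq1$,
\begin{equation}\label{eq:psi}
 \psi(s,t)\leq\pi_{m}(s)+m^{2}\bigl(CL^{-c_{1}}+(1-\rho_{L})^{\lfloor t-s\rfloor}\bigr).
\end{equation}
Take $s=0$, so that $\pi_{m}(0)\leq Cm^{-c}$ by Proposition
\ref{proposition:decay}. Let $L$ be the integer part of
\[
 \min\{c(p)(\log t)^{1/3},\,(2\varepsilon)^{-1/3}\},
\]
with $c(p)$ so small that $\rho_{L}\geq t^{-1/2}$. We may assume that $L\geq1$,
since otherwise the claim is trivial. With $m=\lceil L^{c_{1}/3}\rceil$,
inequality (\ref{eq:psi}) gives $N(t)\leq C(p)L^{-c}$ with an absolute exponent
$c$. The theorem follows from (\ref{eq:dN}). \qed

\section{Slow Relaxation and Aging}\label{sec:slow}

From now on $p_{0}=p_{c}$. Constants may depend on $p$, but exponents of
polynomial bounds remain absolute. Let $T_{y}$ be the time of the first reset
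at $y$. We have shown that $N(t)\to0$, so these times are almost surely finite
and distinct.

\subsection{Traps}\label{ssec:traps}
In a region where every site has been reset, the $0$s are supercritical, and
they block further motion for a long time. We use two standard estimates for
oriented site percolation of density $q>\beta_{c}$ (see \cite{Du}, and \cite{HS}
for site models). The probability that the cluster of a site reaches height $M$
but is finite is at most $Ce^{-cM}$. The same bound holds for the probability
that none of $M$ consecutive sites of a level starts an infinite fully open
path.

Fix $M\geq2$. Let $\Delta_{y}$ be the set of sites reachable from $y$ in at
most $M$ upward steps. Let $D_{u}(y)\leq M+1$ be the largest number of sites in
an upward path of $0$s of $\xi_{u}$ that starts at $y$ and stays in
$\Delta_{y}$. A \emph{block} $B$ is a set of $M$ consecutive sites of a level,
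and $\Delta_{B}$ is the union of the $\Delta_{y}$ over $y\in B$. Say that
\begin{enumerate}
\item[(a)] $y$ is \emph{bad} at time $u$ if all of $\Delta_{y}$ has been reset
and $D_{u}(y)=M$;
\item[(b)] $B$ is \emph{bad} at time $u$ if all of $\Delta_{B}$ has been reset
and $D_{u}(y)\leq M$ for every $y\in B$.
\end{enumerate}

\begin{lemma}\label{lemma:trap}
The probability that a given site or block is bad at some time in a given
interval of length $u$ is at most $C(1+u)M^{2}e^{-cM}$. If all of $\Delta_{y}$
has been reset by time $s$, if $D_{s}(y)=M+1$, and if $y$ is never bad during
$[s,t]$, then $y$ holds $[s,t]$.
\end{lemma}

\begin{proof}
At a fixed time, badness has probability at most $Ce^{-cM}$, by Lemma
\ref{lemma:fresh}(a) and the two estimates above. It can change only at a ring
of one of $CM^{2}$ clocks. If it occurs in the interval, it therefore occurs at
the right endpoint or just before such a ring. Taking the expected number of
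these occurrences proves the first assertion.

A site can flip only when both its parents have spin $1$, and then it can only
be the last site of an upward path of $0$s. So $D_{u}(y)$ changes by at most
one at a time. Under the stated hypotheses it remains equal to $M+1$, and thus
$y$ always has a parent with spin $0$.
\end{proof}

\subsection{The Lower Bound in Theorem \ref{theorem:1}}\label{ssec:lower}
We shall find a random time $s$, a site that holds $[0,s]$, and a site nearby
that holds $[s,t]$. A common open descendant of the two is never reset before
$t$. Since $N$ is nonincreasing, we may assume that $t$ is large. Let
$M=\lceil C_{1}\log t\rceil$, with $C_{1}=C_{1}(p)$ large, and let $R=M^{7}$.

\begin{lemma}\label{lemma:relay}
On a $\mathcal{G}_{-1}$-measurable event of probability at least $1/2$, one can
choose, $\mathcal{G}_{-1}$-measurably, a time $s\leq t$ and sites $y,y'$ in
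$[-2R,2R]\times\{0\}$ such that $y$ holds $[0,s]$ and $y'$ holds $[s,t]$.
\end{lemma}

\begin{proof}
Among the sites of $[-2R,2R]\times\{0\}$ with initial spin $0$, let $y$ be the
one with the largest first reset time. We claim that, with probability tending
to one, $y$ exists and each level $i\in[0,M]$ has at most $M^{4}$ sites $z$ with
position in $[-R,R]$ and $T_{z}\geq T_{y}$.

Consider the $M^{4}$ sites of $[-R,R]\times\{i\}$ with the largest first reset
times, and select $M^{2}$ of them at mutual distances greater than $2M$. The
selection is $\mathcal{G}_{i}$-measurable, and hence independent of the initial
spins at levels $\leq i$. By (\ref{eq:critical}), the selected sites
independently start downward paths of initial $0$s to level $0$, each with
probability at least $\beta_{c}/(M+1)$. Except with probability $e^{-cM}$, some
selected site $z$ does so. First reset times increase down such a path, so
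$T_{y}\geq T_{z}$. A union bound over $i$ proves the claim.

By Lemma \ref{lemma:trap} and the choice of $C_{1}$, with probability tending
to one no site or block of $[-R,R]\times\{0\}$ is bad during $[0,t]$. Suppose
that this event and the claim both hold. If $T_{y}>t$, take $s=t$ and $y'=y$.

Suppose instead that $T_{y}\leq t$. The rectangle $[-R,R]\times[0,M]$ contains
more than $M^{4}(M+1)$ disjoint sets $\Delta_{B}$. In one of them, every site
is reset before $T_{y}$. Take the leftmost such set, and let $s<T_{y}$ be the
largest first reset time in it. Then $y$ holds $[0,s]$. As $B$ is not bad, some
$y'\in B$ has $D_{s}(y')=M+1$, and by Lemma \ref{lemma:trap} it holds $[s,t]$.
All these choices depend only on data at levels $\geq0$.
\end{proof}

Condition on $\mathcal{G}_{-1}$, on the event of Lemma \ref{lemma:relay}. If
$y=y'$, then $T_{y}>t$. Otherwise let $2d\leq4R$ be the distance between $y$ and
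$y'$. Use the critical percolation given by Lemma \ref{lemma:fresh}(b) at time
$s$ on the levels $\leq-1$. By Lemma \ref{lemma:spread}, symmetry and Harris's
inequality, there is a site $z$, midway between $y$ and $y'$ in position and at
most $CR^{3}$ levels below them, such that $y\to z$ and $y'\to z$ with
probability at least $cR^{-C}$. In that case $z$ holds both $[0,s]$ and $[s,t]$,
by (\ref{eq:inherit}), and so $T_{z}>t$.

Thus a fixed set of $CR^{4}$ sites contains a site not reset by time $t$ with
probability at least $cR^{-C}$. By translation invariance,
$N(t)\geq cR^{-C-4}\geq c(\log t)^{-\gamma'}$. The lower bound in
(\ref{eq:main}) follows from (\ref{eq:dN}). \qed

\subsection{Proof of Theorem \ref{theorem:3}}\label{ssec:aging}
Fix $s$. In (\ref{eq:psi}), where now $\varepsilon=0$, let $t\to\infty$, then
$L\to\infty$, and then $m\to\infty$. By Proposition \ref{proposition:decay} and
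Lemma \ref{lemma:finite}, $\pi_{m}(s)\to0$. Hence $\psi(s,t)\to0$ as
$t\to\infty$. So every site is almost surely reset after every integer time,
and the first limit follows from (\ref{eq:cov}).

For the second assertion, let $M=\lfloor(\log s)^{\gamma/3}\rfloor$ and
$u=\exp\{(\log s)^{\gamma/4}\}$. Since $M^{2}N(s)\to0$, all of $\Delta_{o}$ has
been reset by time $s$ with probability tending to one. By Lemma
\ref{lemma:fresh}(a), $P\{D_{s}(o)=M+1\}$ then converges to the
$\nu_{p}$-probability that $o$ starts an infinite upward path of $0$s. This
probability is positive because $q>\beta_{c}$. By Lemma \ref{lemma:trap}, the
probability that $o$ is bad during $[s,s+u]$ tends to zero, and therefore
$\liminf_{s}\psi(s,s+u)>0$. As $\psi(s,\cdot)$ is nonincreasing,
(\ref{eq:cov}) gives the claim with $\kappa=\gamma/4$. \qed

\section{Quenches from Above the Critical Point}\label{sec:open}

For any $p_{0}\geq p_{c}$, inequality (\ref{eq:dN}) shows that $\xi_{t}$
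converges to $\nu_{p}$ if and only if every site is eventually reset. When
$p_{0}>p_{c}$, the initial clusters of $0$s are subcritical and both sums in
(\ref{eq:edge}) stay bounded as $L\to\infty$. This is the origin of the second
term in Theorem \ref{theorem:2}. Larger enclosures would have to be made of $0$s
created by the dynamics, and these are not independent of the sources. We
expect that they have the same effect.

\begin{conjecture}\label{conjecture:1}
For all $0<p<p_{c}<p_{0}\leq1$, the northeast model started from $\nu_{p_{0}}$
converges in law to $\nu_{p}$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, The asymmetric one-dimensional
constrained Ising model: rigorous results. \emph{J. Stat. Phys.} \textbf{107}
(2002).

\bibitem{BT} J. van den Berg and B. T\'oth, A signal-recovery system: asymptotic
properties, and construction of an infinite-volume process. \emph{Stochastic
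Process. Appl.} \textbf{96} (2001).

\bibitem{Bo} J.-P. Bouchaud, Weak ergodicity breaking and aging in disordered
systems. \emph{J. Physique I} \textbf{2} (1992).

\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli,
Kinetically constrained spin models. \emph{Probab. Theory Related Fields}
\textbf{140} (2008).

\bibitem{CMST} N. Cancrini, F. Martinelli, R. H. Schonmann and C. Toninelli,
Facilitated oriented spin models: some non equilibrium results. \emph{J. Stat.
Phys.} \textbf{138} (2010).

\bibitem{Ch} P. Chleboun, Linear time mixing and pre-cutoff for oriented
kinetically constrained models. arXiv:2609.30585.

\bibitem{DTT} H. Duminil-Copin, V. Tassion and A. Teixeira, The box-crossing
property for critical two-dimensional oriented percolation. \emph{Probab. Theory
Related Fields} \textbf{171} (2018).

\bibitem{Du} R. Durrett, Oriented percolation in two dimensions. \emph{Ann.
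Probab.} \textbf{12} (1984).

\bibitem{FMRT} A. Faggionato, F. Martinelli, C. Roberto and C. Toninelli, Aging
through hierarchical coalescence in the East model. \emph{Comm. Math. Phys.}
\textbf{309} (2012).

\bibitem{FA} G. H. Fredrickson and H. C. Andersen, Kinetic Ising model of the
glass transition. \emph{Phys. Rev. Lett.} \textbf{53} (1984).

\bibitem{HS} I. Hartarsky and R. Szab\'o, Generalised oriented site percolation.
\emph{Markov Process. Related Fields} \textbf{28} (2022).

\bibitem{HT} I. Hartarsky and F. L. Toninelli, Kinetically constrained models out
of equilibrium. arXiv:2212.08437.

\bibitem{KL} G. Kordzakhia and S. P. Lalley, Ergodicity and mixing properties of
the northeast model. \emph{J. Appl. Probab.} \textbf{43} (2006).

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by
product measures. \emph{Ann. Probab.} \textbf{25} (1997).

\bibitem{LS} N. Lin and A. Smith, Cutoff and a limit shape for the North-East
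model in the open ergodic regime. arXiv:2612.15842.

\bibitem{RMJ} J. Reiter, F. Mauch and J. J\"ackle, Blocking transitions in lattice
spin models with directed kinetic constraints. \emph{Physica A} \textbf{184}
(1992).

\end{thebibliography}

\end{document}
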